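\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\nd}{\tfrac{n}{2}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\zerotr}{\mathop{\hbox{\rm 0-tr}}\nolimits}
\newcommand{\zerov}{\mathop{\hbox{\rm 0-vol}}\nolimits}

\begin{document}
\title[Wave $0$-trace: a short proof]{Wave $0$-trace and resonances on convex co-compact hyperbolic manifolds: a short proof}
\author{Claude}
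\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Guillarmou--Naud formulas for the $0$-trace of the wave operator on a convex co-compact quotient $\Gamma\backslash\hh^{n+1}$. The divisor of Selberg's zeta function is not quoted. We read it off from the residues of one ordinary trace, at all points and in all dimensions at once. Neither the scattering operator nor group cohomology is needed.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a direct proof of the theorem of Guillarmou and Naud \cite{GN} that links four objects on a convex co-compact hyperbolic manifold: the renormalized wave trace, the resonances, the kernels of the conformal Laplacians at infinity, and the closed geodesics.

For surfaces the result is due to Guillop\'e and Zworski \cite{GZ2,GZ3}. In higher dimensions, a Poisson formula without the $0$-trace was found by Perry \cite{Pe}. The proof in \cite{GN} starts from the theorem of Patterson and Perry \cite{PP}, which describes the divisor of the Selberg zeta function by scattering poles. For even $n$, that theorem depends on the computation of group cohomology with hyperfunction coefficients by Bunke and Olbrich \cite{BO}. Scattering poles are then converted into resonances by a theorem of Guillarmou \cite{G} and a perturbation argument from \cite{BP}. Later work also goes through scattering theory: see \cite{B} for compact perturbations, with the hyperbolic case as an input, and \cite{DP} for twisted zeta functions of surfaces. Here this chain is replaced by Propositions \ref{mult} and \ref{divisor}, which are proved in full.

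Let $\Gamma$ be a torsion-free convex co-compact group of orientation preserving isometries of $\hh^{n+1}$, with limit set $\Lambda$ of dimension $\delta<n$. Let $X=\Gamma\backslash\hh^{n+1}$, with hyperbolic metric $g$ and conformal boundary $M=\pl\bar X$. The spectrum of the Laplacian $\Delta$ is the union of $[\frac{n^2}{4},\infty)$ and finitely many eigenvalues, and all eigenvalues lie in $(0,\frac{n^2}{4})$ \cite{MM,Ma}. The resolvent $R_X(s)=(\Delta-s(n-s))^{-1}$ continues meromorphically to $\cc$ as a map $C_0^\infty(X)\to C^\infty(X)$ \cite{MM,GZ1}. Its poles form the set $\mc R$ of resonances. We put
\[
m_s:=\operatorname{rank}\Res_{s}R_X,\qquad d_k:=\dim\ker P_k\quad(k\in\nn=\{1,2,\dots\}),
\]
where $P_k$ is the $k$-th conformal Laplacian of $M$, recalled in Section \ref{secres}. We set $d_k=0$ for $k\notin\nn$.

Let $\mc P$ be the set of primitive oriented closed geodesics, that is, of primitive conjugacy classes of $\Gamma$. In the half-space model, $\gamma\in\mc P$ is conjugate to $(v,y)\mapsto e^{l(\gamma)}(O_\gamma v,y)$, where $l(\gamma)$ is its length and $O_\gamma\in SO(n)$. Write $G_\gamma(m)=\det(I-e^{-ml(\gamma)}O_\gamma^m)$.

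\begin{theo}[Guillarmou--Naud]\label{main}
As a distribution on $\rr^*$, the wave $0$-trace $u(t)=\zerotr\cos\big(t\sqrt{\Delta-n^2/4}\big)$ satisfies
\begin{align}
u(t)&=\frac12\sum_{s\in\mc R}m_se^{-(\frac n2-s)|t|}+\frac12\sum_{k\in\nn}d_ke^{-k|t|}
-2^{-n-1}A(X)\frac{\cosh\frac t2}{(\sinh\frac{|t|}2)^{n+1}},\label{spec}\\
u(t)&=\sum_{\gamma\in\mc P}\sum_{m=1}^\infty\frac{l(\gamma)e^{-\frac n2ml(\gamma)}}{2G_\gamma(m)}\,\delta(|t|-ml(\gamma))
+B(X)\frac{\cosh\frac t2}{(\sinh\frac{|t|}2)^{n+1}}.\label{geom}
\end{align}
If $n$ is even, $A(X)$ is the Euler characteristic $\chi(X)$ and $B(X)=0$. If $n$ is odd, $A(X)=0$ and $B(X)=n!!\,2^{-\frac{3(n+1)}2}(-\pi)^{-\frac{n+1}2}\zerov(X)$.
\end{theo}

The idea is to work with $L(s)=x^{-s-2}(\Delta-s(n-s))x^s$, where $x$ defines the boundary, acting on functions that are smooth in $x^2$. Let $Q(s)$ be its inverse, and let $E(s)$ be the parametrix patched together from the inverse on $\hh^{n+1}$. The Selberg zeta function $Z$ satisfies
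\begin{equation}\label{key}
\frac{Z'(s)}{Z(s)}=\Tr\Big(L'(s)\big(Q(s)-E(s)\big)\Big),
\end{equation}
and this is an ordinary trace in the whole complex plane. Both $Q$ and $E$ have poles of finite rank, so their contributions to a residue can be computed separately. Linear algebra shows that $Q$ contributes $m_s+d_{n/2-s}$. The contribution of $E$ is explicit and gives $\chi(X)$.

\medskip
\noindent\textsl{Remarks}. Besides classical formulas and the Chern--Gauss--Bonnet theorem, the proof quotes two general results. One is the meromorphic continuation of the resolvent, in Vasy's form (Theorem \ref{vasy}). The other is the dynamical theorem of Ruelle and Fried that $Z$ has finite order (Theorem \ref{fried}). The earlier proof also needs the continuation and the finite order, and neither relates $Z$ to the Laplacian.

Several ideas are borrowed. The operator $L(s)$ appears in \cite{GZ1}, and Hadfield \cite{H} used it to compare classical and quantum resonances. It is known that its inverse can have poles which are not resonances \cite{BVW,DZ}. Writing $Z'/Z$ as the integral of a difference of resolvent kernels goes back to Patterson \cite{Pa}; see also \cite{PP}. Proposition \ref{mult} is the counterpart for $L(s)$ of the formula in \cite{G}, and the statement of Proposition \ref{divisor} is known from \cite{PP,BO,G,GN}. Our contribution is its proof through \eqref{key}.

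\medskip
For completeness, Section \ref{seccount} recalls the application to $N(T)=\#\{\gamma\in\mc P: l(\gamma)\le T\}$.

\begin{theo}[Guillarmou--Naud]\label{count}
Suppose $\delta>\frac n2$ and set $\beta=\frac n{n+1}(\frac12+\delta)$. Write the eigenvalues of $\Delta$, with multiplicity, as $\alpha_i(n-\alpha_i)$ with $\alpha_i>\frac n2$. Then, as $T\to\infty$,
\[
N(T)=\operatorname{li}(e^{\delta T})+\sum_{\beta<\alpha_i<\delta}\operatorname{li}(e^{\alpha_iT})+O\big(e^{\beta T}/T\big),
\qquad \operatorname{li}(a)=\int_2^a\frac{dt}{\log t}.
\]
\end{theo}

\section{The $0$-trace formula}

\subsection{Renormalized integrals}
We use the Klein model on the closed unit ball $\bb\subset\rr^{n+1}$, in which
\begin{equation}\label{klein}
\cosh d(w,w')=\frac{1-w\cdot w'}{\sqrt{(1-|w|^2)(1-|w'|^2)}},\qquad \dvol=\frac{dw}{(1-|w|^2)^{\frac n2+1}}.
\end{equation}
Isometries act projectively, so $Y=\Gamma\backslash(\bb\setminus\Lambda)$ is a smooth compact manifold with boundary $M$. Put $\E=C^\infty(Y)$.

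As usual \cite{Gr}, we renormalize with a boundary defining function $x$ of $\bar X$ such that $|d\log x|_g=1$ near $M$. For small $\eps_0$, outside $D=\{x\ge\eps_0\}$ we have $x=\eps_0e^{-r}$, where $r$ is the distance to $D$, and
\begin{equation}\label{metric}
g=dr^2+\big|(\cosh r+S\sinh r)\,\cdot\,\big|^2_{\pl D}=\frac{dx^2+h(\mu)}{x^2},\qquad \mu:=x^2.
\end{equation}
Here $S$ is the shape operator of $\pl D$, and $h(\mu)$ is a smooth family of metrics on $M$. In the hyperboloid model, the point at distance $r$ from $p$ in the unit direction $\xi$ is proportional to $(p+\xi)+e^{-2r}(p-\xi)$. Hence $\mu$ is a boundary defining function of $Y$, and $[0,\eps_0^2)_\mu\times M$ is a smooth collar in $Y$.

The $0$-integral of a function is the finite part, as $\eps\to0$, of its integral over $\{x>\eps\}$. For the function $1$ this is $\zerov(X)$. For a kernel restricted to the diagonal it is the $0$-trace. Thus $\langle u,\varphi\rangle$ is the $0$-trace of $\int\varphi(t)\cos(t\sqrt{\Delta-n^2/4})\,dt$.

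To treat both parities of $n$ together, define
\[
I_z(f):=\frac{\pi^{-n/2}}{\Gamma(z-\frac n2)}\int_Xf\mu^z\dvol,\qquad f\in\E,\quad \Re z>\nd .
\]
The volume form is $\mu^{-n/2-1}$ times a smooth density on $Y$. Integration by parts in $\mu$ therefore extends $I_z$ to an entire family of linear forms, of bounded order on each half-plane $\Re z>-C$. They satisfy
\begin{equation}\label{rec}
I_z(\mu f)=(z-\nd)\,I_{z+1}(f).
\end{equation}
The first identity below is Epstein's \cite[Appendix A]{PP}; we include a short proof.

\begin{lem}\label{GB}
We have $I_0(1)=\chi(X)$ and $I_0(\Delta\log x)=0$.
\end{lem}

\begin{proof}
By \eqref{metric}, $\Delta\log x$ and $|d\log x|_g^2$ belong to $\E$. Green's formula gives $I_z(\Delta\log x)=2zI_z(|d\log x|_g^2)$ for large $\Re z$, hence for all $z$. This proves the second identity.

Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues of $S$. Then
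\[
\int_X\mu^z\dvol=\int_D\mu^z\dvol+\eps_0^{2z}\sum_{j=0}^n\Big(\int_{\pl D}\sigma_j\Big)\int_0^\infty e^{-2zr}\cosh^{n-j}r\,\sinh^jr\,dr .
\]
The integrals in $r$ have only simple poles, which are cancelled by $1/\Gamma(z-\frac n2)$. So $I_0(1)$ is a linear combination of the $n+2$ numbers $\mathrm{vol}(D)$ and $\int_{\pl D}\sigma_j$, with coefficients depending only on $n$. Since the curvature is constant, the Gauss--Bonnet theorem with boundary \cite{Ch} says the same of $\chi(D)=\chi(X)$.

Test the two combinations on a ball of radius $a$ in $\hh^{n+1}$. From
\[
\int_0^\infty e^{-2zr}\sinh^nr\,dr=\frac{n!\,\Gamma(z-\frac n2)}{2^{n+1}\Gamma(z+\frac n2+1)}
\]
and the duplication formula we get $I_0(1)=1=\chi$. For this ball the $n+2$ numbers are non-zero multiples of $\int_0^a\sinh^nr\,dr$ and $\cosh^ja\,\sinh^{n-j}a$. These functions of $a$ vanish to distinct orders at $0$, so they are linearly independent. Hence the two combinations have the same coefficients.
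\end{proof}

For odd $n$, the value of $\int_X\mu^z\dvol$ at $z=0$ is $\zerov(X)$, and $\Gamma(-\frac n2)=(-2)^{\frac{n+1}2}\sqrt\pi/n!!$. For even $n$ we have $1/\Gamma(-\frac n2)=0$. In both cases, therefore,
\begin{equation}\label{AB}
2^{n+1}B(X)=\frac{\pi^{-n/2}}{\Gamma(-\frac n2)}\zerov(X)=\chi(X)-A(X).
\end{equation}

\subsection{Resonances and conformal operators}\label{secres}
The operator $L(s)=x^{-s-2}(\Delta-s(n-s))x^s$ has smooth coefficients on $Y$. Indeed, near $M$,
\[
L(s)=-4\pl_\mu\big(\mu\pl_\mu+s-\nd\big)-(\pl_\mu\log\det h)(2\mu\pl_\mu+s)+\Delta_{h(\mu)}.
\]

\begin{theo}[Vasy \cite{V}; see {\cite[Theorems 2 and 3]{Z}}]\label{vasy}
The operator $L(s):\E\to\E$ has an inverse $Q(s)$ which is meromorphic in $s\in\cc$, with polar coefficients of finite rank. On each half-plane $\Re s>-C$, it is a meromorphic family of bounded operators on $H^m(Y)$ for all large $m$. On $C_0^\infty(X)$ we have $R_X(s)=x^sQ(s)x^{-s-2}$.
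\end{theo}

The references invert $L(s)$ on a slightly larger manifold. Composing with an extension operator and with restriction gives a right inverse on $Y$. For $\Re s>n$ we have $x^s\E\subset L^2(X)$, so $L(s)$ is injective and this right inverse is $x^{-s}R_X(s)x^{s+2}$. The statement above follows by continuation.

For $f\sim\sum f_j\mu^j$ and $v\sim\sum v_j\mu^j$, the equation $L(s)v=f$ reads, in Taylor series at $M$,
\begin{equation}\label{taylor}
-4j\big(j+s-\nd\big)v_j+\Delta_{h(0)}v_{j-1}+\dots=f_{j-1},\qquad j\ge1 .
\end{equation}
The dots stand for operators of order $0$ applied to $v_{j-1}$ and of order at most $2$ applied to $v_0,\dots,v_{j-2}$. Take $s=\frac n2-k$ and $f=0$. The first $k-1$ equations express $v_1,\dots,v_{k-1}$ in terms of $v_0$. The left side of the $k$-th is then a non-zero constant times $P_kv_0$, where
\[
P_k=\Delta_{h(0)}^k+\text{lower order terms}.
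\]
This is the Graham--Zworski construction of the conformal Laplacians. It agrees for all $k$ with the convention of \cite{GN}, by \cite[Propositions 3.5 and 3.6]{GrZ}. The operator $P_k$ is elliptic of index zero, so its cokernel has dimension $d_k$.

\begin{prop}\label{mult}
For every $s_0\in\cc$ we have $\Tr\Res_{s_0}\big(L'(s)Q(s)\big)=m_{s_0}+d_{\frac n2-s_0}$.
\end{prop}

\begin{proof}
Put $\zeta=s-s_0$, and let $L=\sum L_j\zeta^j$ and $Q=\sum_{j\ge-p}Q_j\zeta^j$ act on formal Laurent series with coefficients in $\E$. Let $\pi_-$ denote the polar part. The space
\[
V:=\{\pi_-Qf:\ f\in\E[[\zeta]]\}\simeq\E[[\zeta]]\big/L\,\E[[\zeta]]
\]
is finite dimensional. Let $V_0\subset V$ be the subspace obtained from those $f$ whose coefficients vanish to infinite order at $M$. We show that the trace equals $\dim V$, that $\dim V/V_0=d_{n/2-s_0}$, and that $\dim V_0=m_{s_0}$.

\smallskip
\emph{The trace.} This step is the argument principle of Gohberg and Sigal \cite{GS}. If $v\in V$, then $Lv$ has no polar part. So $\pi_-Q(1-\pi_-)L$ is a projection of $\bigoplus_{i=1}^p\zeta^{-i}\E$ onto $V$. Its $i$-th diagonal block is $\sum_{j\ge i}Q_{-j}L_j$. Hence
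\[
\dim V=\sum_{j\ge1}j\Tr(Q_{-j}L_j)=\Tr\Res_{s_0}(L'Q).
\]

\emph{The quotient.} By Borel's lemma, $V/V_0$ is the cokernel of the system \eqref{taylor} with $v_j,f_j\in C^\infty(M)[[\zeta]]$. The factor $j+s-\frac n2$ is invertible in $\cc[[\zeta]]$ unless $j=\frac n2-s_0$. If $\frac n2-s_0\notin\nn$, the system can therefore always be solved.

If $\frac n2-s_0=k\in\nn$, each equation with $j\ne k$ just determines $v_j$. After eliminating $v_1,\dots,v_{k-1}$, the remaining equation is
\[
-4k\zeta v_k+\tilde P(\zeta)v_0=\tilde f .
\]
Here $\tilde P(0)$ is a non-zero multiple of $P_k$, and $\tilde f$ is $f_{k-1}$ plus a linear expression in $f_0,\dots,f_{k-2}$. This equation is solvable exactly when $\tilde f|_{\zeta=0}$ is in the range of $P_k$. So $V/V_0\simeq\operatorname{coker}P_k$.

\smallskip
\emph{The subspace.} The space $C_0^\infty(X)$ is dense in the functions vanishing to infinite order at $M$, and $V$ is finite dimensional. So $V_0$ is already obtained from $f\in C_0^\infty(X)[[\zeta]]$. Multiplication by $x^s$ is invertible on $C_0^\infty(X)[[\zeta]]$ and on $C^\infty(X)[[\zeta]]$. Thus $V_0$ is isomorphic to
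\[
W:=\{\pi_-R_Xf:\ f\in C_0^\infty(X)[[\zeta]]\}.
\]

If $s_0\ne\frac n2$, then $\lambda=s(n-s)$ is a local coordinate, and
\[
\pi_-(\lambda R_Xf)=\pi_-(R_X\Delta f)=\Delta\,\pi_-(R_Xf).
\]
By the first equality, every element of $W$ comes from an $f$ independent of $\zeta$. Taking residues therefore maps $W$ onto the range of $\Res_{s_0}R_X$. This map is injective: if $v\in W$ has zero residue, then $\Res(\lambda^jv)=\Delta^j\Res v=0$ for all $j$, so $v=0$. Hence $\dim W=m_{s_0}$.

Finally let $s_0=\frac n2$. Since $\frac{n^2}4$ is not an eigenvalue, the spectral theorem gives $(s-\frac n2)^2R_X(s)\to0$ strongly as $s\downarrow\frac n2$. The pole is thus at most simple, and again $\dim W=m_{s_0}$.
\end{proof}

\subsection{The model of hyperbolic space}
In this subsection $Y=\bb$, and $\mu=x^2$ is any boundary defining function of $\bb$. Multiplying $x$ by a smooth positive function $a$ replaces $L(s)$ by $a^{-s-2}L(s)a^s$, so Theorem \ref{vasy} still applies. Call the inverse $Q_{\hh}(s)$. A prime on $x$ or $\mu$ means evaluation at $w'$.

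By \eqref{klein}, $q(w,w'):=2xx'\cosh d(w,w')$ is a finite sum of products of smooth functions of $w$ and of $w'$. It is positive off the diagonal. With $(a)_k=a(a+1)\cdots(a+k-1)$, define the smooth kernel of finite rank
\[
b_k(w,w'):=\sum_{0\le 2j\le k}\frac{(-1)^j(\frac n2)_{k-j}}{j!\,(k-2j)!}\,q^{k-2j}(\mu\mu')^j=(xx')^k\,C_k(\cosh d(w,w')).
\]
Here $C_k$ is the Gegenbauer polynomial of index $\frac n2$, and $C_k(1)=\binom{k+n-1}{k}$.

We call a family of operators \emph{smoothing} if, on each disc in $\cc$, it is meromorphic with values in the bounded operators $H^m\to H^{m'}$, for some $m$ and all $m'$.

\begin{lem}\label{model}
{\rm(i)} If $\phi,\psi\in C^\infty(\bb)$ have disjoint supports, then $\phi Q_\hh(s)\psi$ is smoothing. For $\Re s>n$, its kernel is a smooth function on $\bb\times\bb$ times $(\mu')^{s+1}\dvol(w')$.

{\rm(ii)} The poles of $Q_\hh$ are simple and lie at $s=-k$, $k\in\nn_0$. The residues are
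\[
\Pi_kf(w)=\frac{(-1)^k}{2(\frac n2)_k}\,I_{1-k}\big(b_k(w,\cdot)f\big).
\]
\end{lem}

\begin{proof}
The resolvent kernel of $\hh^{n+1}$ is the classical hypergeometric series (see \cite{GZ1})
\[
R_0(s;w,w')=\frac{\pi^{-n/2}}2\sum_{j\ge0}\frac{\Gamma(s+2j)}{j!\,\Gamma(s-\frac n2+j+1)}\big(2\cosh d(w,w')\big)^{-s-2j}.
\]
For $\Re s>n$ and $w\notin\supp f$ it gives
\begin{equation}\label{series}
Q_\hh(s)f(w)=\sum_{j\ge0}\frac{\Gamma(s+2j)}{2\,j!}\,\mu(w)^j\,I_{s+j+1}\big(q(w,\cdot)^{-s-2j}f\big).
\end{equation}
The kernel here is $q^{-s}(\mu')^{s+1}$ times a power series, with radius of convergence $1$, in $4\mu\mu'/q^2=\cosh^{-2}d$. On $\supp\phi\times\supp\psi$ this variable is smooth and bounded away from $1$. Fix a disc in $\cc$ and take $J$ large. The terms with $j\ge J$ then sum to a smooth kernel, holomorphic in $s$, times the finite measure $(\mu')^{s+J+1}\dvol(w')$. Each of the other terms is smoothing because $I_z$ is entire. This proves (i), and shows that \eqref{series} holds for all $s$.

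The only poles in \eqref{series} are those of $\Gamma(s+2j)$. At $s=-k$ this factor has residue $(-1)^k/(k-2j)!$ for $2j\le k$. By \eqref{rec},
\[
I_{1-k+j}(f)=(-1)^j\frac{(\frac n2)_{k-j}}{(\frac n2)_k}\,I_{1-k}(\mu^jf).
\]
So each polar coefficient of $Q_\hh$ differs from the one claimed in (ii) by an operator $T$ of finite rank with $\supp Tf\subset\supp f$ for all $f$. Such an operator is zero. Otherwise we could cut off $f$ near arbitrarily many points where $Tf\neq0$, and obtain arbitrarily many non-zero elements of the range with disjoint supports.
\end{proof}

The next lemma is Selberg's classical computation.

\begin{lem}\label{selberg}
Let $\varphi$ be either an even function in $C_0^\infty(\rr^*)$, or $e^{-(s-n/2)|t|}$ with $s>n$. Let $k_\varphi$ be the kernel of $\int\varphi(t)\cos(t\sqrt{\Delta-n^2/4})\,dt$ on $\hh^{n+1}$; in the second case $k_\varphi=(2s-n)R_0(s)$. Then, with absolute convergence,
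\begin{equation}\label{orbit}
\int_X\sum_{\tau\in\Gamma\setminus\{1\}}k_\varphi(w,\tau w)\dvol(w)=\sum_{\gamma\in\mc P}\sum_{m\ge1}\frac{l(\gamma)e^{-\frac n2ml(\gamma)}}{G_\gamma(m)}\varphi(ml(\gamma)).
\end{equation}
In the first case, moreover,
\begin{equation}\label{diag}
k_\varphi(w,w)=\frac{\pi^{-n/2}}{2^n\Gamma(-\frac n2)}\int_0^\infty\frac{\cosh\frac t2}{(\sinh\frac t2)^{n+1}}\,\varphi(t)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Use half-space coordinates $(v,y)$. On functions $y^{n/2}F(\log y)$, the operator $\Delta-\frac{n^2}4$ acts by $F\mapsto-F''$. So $k_\varphi$ acts by $F\mapsto\varphi*F$, which means that
\begin{equation}\label{abel}
\int_{\rr^n}k_\varphi\big((0,1),(v,e^t)\big)\,dv=e^{nt/2}\varphi(t).
\end{equation}
The conjugacy class of $\gamma^m$ unfolds to $\{1\le y<e^{l(\gamma)}\}$, a fundamental domain of its centralizer. With $t=ml(\gamma)$, it contributes
\[
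l(\gamma)\int_{\rr^n}k_\varphi\big((0,1),((e^tO_\gamma^m-I)v,e^t)\big)\,dv=\frac{l(\gamma)\,e^{nt/2}\varphi(t)}{e^{nt}\,G_\gamma(m)}.
\]
In the first case $k_\varphi$ is smooth and vanishes at large distance, so finitely many classes contribute. In the second case $k_\varphi>0$, and the sum converges since $s>\delta$. This proves \eqref{orbit}.

Now write $k_\varphi=\kappa(2\cosh d)$ and $\varphi(t)=\Phi(2\cosh t)$. Then \eqref{abel} becomes
\[
\Phi(a)=\frac{\pi^{n/2}}{\Gamma(\frac n2)}\int_0^\infty\kappa(a+r)\,r^{\frac n2-1}dr .
\]
The convolution inverse of $r_+^{n/2-1}/\Gamma(\frac n2)$ is $r_+^{-n/2-1}/\Gamma(-\frac n2)$. Since $\Phi$ vanishes near $2$, we get $\kappa(2)=\pi^{-n/2}\Gamma(-\frac n2)^{-1}\int_0^\infty\Phi(2+r)r^{-n/2-1}dr$. The substitution $r=4\sinh^2\frac t2$ gives \eqref{diag}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
All the distributions involved are even, so it suffices to test them on even $\varphi\in C_0^\infty(\rr^*)$. The smoothed wave kernel on $X$ is $\sum_{\tau\in\Gamma}k_\varphi(w,\tau w')$. The terms $\tau\ne1$ contribute \eqref{orbit} to its $0$-trace, and the term $\tau=1$ contributes \eqref{diag} times $\zerov(X)$. By \eqref{AB}, this proves \eqref{geom}.

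For \eqref{spec} we use the Selberg zeta function
\[
Z(s)=\exp\Big(-\sum_{\gamma\in\mc P}\sum_{m\ge1}\frac{e^{-sml(\gamma)}}{m\,G_\gamma(m)}\Big),\qquad\Re s>\delta .
\]

\begin{theo}[Ruelle \cite{Ru}, Fried \cite{F}]\label{fried}
The function $Z$ is a quotient of two entire functions of finite order.
\end{theo}

This is an instance of their theorem on hyperbolic basic sets of analytic flows with analytic stable foliation. It is also the starting point of \cite{PP}.

Let $\nu_{s_0}$ be the order of $Z$ at $s_0$, counted negatively at poles. Put $h_n(k)=\frac{2k+n}n\binom{k+n-1}k$ for $k\in\nn_0$, and $h_n=0$ elsewhere.

\begin{prop}\label{divisor}
For every $s_0\in\cc$ we have $\nu_{s_0}=m_{s_0}+d_{\frac n2-s_0}-\chi(X)h_n(-s_0)$.
\end{prop}

\begin{proof}
Cover $Y$ by finitely many small open sets $U_i$, each identified with one of its lifts to $\bb$. Choose a subordinate partition of unity $\psi_i$, and $\phi_i\in C_0^\infty(U_i)$ equal to $1$ near $\supp\psi_i$. Extend $\mu$ from a neighbourhood of $\supp\phi_i$ to a boundary defining function of $\bb$, and let $Q_{\hh,i}$ be the corresponding model inverse. Set
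\[
E=\sum_i\phi_iQ_{\hh,i}\psi_i,\qquad K=\sum_i[L,\phi_i]Q_{\hh,i}\psi_i .
\]
Then $LE=1+K$, so $Q-E=-QK$. By Lemma \ref{model}(i) and Theorem \ref{vasy}, the family $L'(Q-E)$ is smoothing. Fix a disc containing $s_0$ and $n+1$. For large $m$, the family is meromorphic on this disc with values in the trace class operators on $H^m(Y)$.

We shall use one pointwise identity twice. Differentiating in $s$ gives
\[
L'(s)=x^{-s-2}\big(2s-n+(\Delta\log x)-2\nabla\log x\cdot\nabla\big)x^s .
\]
Let $F(w,w')$ be smooth and symmetric near the diagonal of $X\times X$, and put $f(w)=F(w,w)$. On the diagonal $2\nabla_wF=\nabla f$. With $L'(s)$ acting in $w$, we therefore have
\begin{equation}\label{point}
x^{s+2}L'(s)\big(x^{-s}F\big)\big|_{w'=w}=(2s-n)f-\operatorname{div}(f\,\nabla\log x).
\end{equation}

\emph{Proof of \eqref{key}.} Let $s>n$ be real. The kernel of $K$ is a smooth function on $Y\times Y$ times the finite measure $(\mu')^{s+1}\dvol(w')$. The same holds for $Q-E$ and $L'(Q-E)$, because $Q$ and $L'$ are continuous on $\E$. So the trace is the integral of the kernel over the diagonal. Near the diagonal of $X\times X$, the kernel of $Q-E$ is
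\[
x^{-s}F(w,w')(x')^{s+2}\dvol(w'),\qquad F(w,w')=\sum_{\tau\in\Gamma\setminus\{1\}}R_0(s;w,\tau w').
\]
In particular $f=O(x^{2s})$. The flux of $f\nabla\log x$ through $\{x=\eps\}$ is thus $O(\eps^{2s-n})$, and the divergence in \eqref{point} integrates to zero. By \eqref{orbit},
\[
\Tr\big(L'(Q-E)\big)=(2s-n)\int_Xf\dvol=\sum_{\gamma,m}\frac{l(\gamma)e^{-sml(\gamma)}}{G_\gamma(m)}=\frac{Z'(s)}{Z(s)} .
\]
By continuation, \eqref{key} holds on the whole disc.

\smallskip
\emph{The residues.} The residues of $L'Q$ and $L'E$ have finite rank. So \eqref{key} and Proposition \ref{mult} give
\[
\nu_{s_0}=m_{s_0}+d_{\frac n2-s_0}-\Tr\Res_{s_0}(L'E).
\]
By Lemma \ref{model}(ii), the last term vanishes unless $s_0=-k$ with $k\in\nn_0$. In that case, since $\phi_i=1$ near $\supp\psi_i$ and $\sum\psi_i=1$,
\[
\Tr\Res_{-k}(L'E)=\frac{(-1)^k}{2(\frac n2)_k}\,I_{1-k}\Big(L'(-k)b_k\big|_{w'=w}\Big).
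\]
Applying \eqref{point} to $F=C_k(\cosh d)$, we find
\[
L'(-k)b_k\big|_{w'=w}=-C_k(1)\,\mu^{k-1}\big(2k+n-\Delta\log x\big).
\]
By \eqref{rec}, $I_{1-k}(\mu^{k-1}a)=(-1)^{k-1}\frac2n(\frac n2)_k\,I_0(a)$ whenever $a$ and $\mu^{k-1}a$ belong to $\E$. This includes the case $k=0$. Lemma \ref{GB} now yields
\[
\Tr\Res_{-k}(L'E)=\frac{C_k(1)}n\,I_0\big(2k+n-\Delta\log x\big)=h_n(k)\chi(X).\qedhere
\]
\end{proof}

It remains to invert a Laplace transform. All zeros and poles $\rho$ of $Z$ satisfy $\Re\rho\le n$. By Theorem \ref{fried} and Hadamard's factorization, for a large integer $N$ we have $\sum|\nu_\rho|(1+|\rho|)^{-N-1}<\infty$. Computing $(-\pl_s)^N(Z'/Z)$ in two ways gives
\[
\sum_\rho\frac{N!\,\nu_\rho}{(s-\rho)^{N+1}}=\sum_{\gamma,m}\frac{l(\gamma)}{G_\gamma(m)}(ml(\gamma))^Ne^{-sml(\gamma)},\qquad\Re s=n+1 .
\]
Let $\varphi\in C_0^\infty((0,\infty))$. Multiply both sides by $(2\pi i)^{-1}\int t^{-N}\varphi(t)e^{st}dt$, which decreases rapidly on the line $\Re s=n+1$, and integrate along that line. We may do so term by term, since $|s-\rho|^{-1}\le C(1+|s|)/(1+|\rho|)$ there. As $N!(s-\rho)^{-N-1}=\int_0^\infty t^Ne^{(\rho-s)t}dt$, Fourier inversion gives
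\begin{equation}\label{poisson}
\sum_\rho\nu_\rho\int_0^\infty e^{\rho t}\varphi(t)\,dt=\sum_{\gamma,m}\frac{l(\gamma)}{G_\gamma(m)}\varphi(ml(\gamma)).
\end{equation}
The integrals on the left are $O(|\rho|^{-\infty})$, and $0\le m_\rho+d_{n/2-\rho}\le|\nu_\rho|+|\chi(X)|h_n(-\rho)$. So the three terms of Proposition \ref{divisor} may be summed separately. The binomial series gives, for $t>0$,
\[
\sum_{k\ge0}h_n(k)e^{-(\frac n2+k)t}=\frac{e^{-nt/2}(1+e^{-t})}{(1-e^{-t})^{n+1}}=2^{-n}\frac{\cosh\frac t2}{(\sinh\frac t2)^{n+1}}.
\]
Replace $\varphi$ by $\frac12e^{-nt/2}\varphi$ in \eqref{poisson}. We find that for $t>0$ the sum over geodesics in \eqref{geom} equals
\[
\frac12\sum_{s\in\mc R}m_se^{-(\frac n2-s)t}+\frac12\sum_{k\in\nn}d_ke^{-kt}-2^{-n-1}\chi(X)\frac{\cosh\frac t2}{(\sinh\frac t2)^{n+1}} .
\]
Inserting this in \eqref{geom} and using \eqref{AB} proves \eqref{spec}.\qed

\section{Counting prime geodesics}\label{seccount}
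We prove Theorem \ref{count} by the smoothing argument of \cite{GN}; nothing in this section is new. We need two further known facts. First, the largest $\alpha_i$ is $\delta$, and it is simple \cite{Su}. Second, $\sum_{|s|\le R}(m_s+d_{n/2-s})=O(R^{n+1})$ \cite[Theorem 1.1]{B}. By Proposition \ref{divisor}, it follows that $\sum_{|\rho|\le R}|\nu_\rho|=O(R^{n+1})$.

Set $\Psi(T)=\sum_{ml(\gamma)\le T}l(\gamma)/G_\gamma(m)$, and let $l_0$ be the length of the shortest closed geodesic. For large $T$ and $0<\eps<1$, choose a smooth $\varphi$ with values in $[0,1]$, supported in $[l_0/2,T+\eps]$ and equal to $1$ on $[l_0,T]$. We can arrange that $\int|\varphi^{(j)}|=O(\eps^{1-j})$ for each $j\ge1$. The right side of \eqref{poisson} then lies between $\Psi(T)$ and $\Psi(T+\eps)$.

On the left side, the points with $\Re\rho>\frac n2$ are the $\alpha_i$. Each contributes $e^{\alpha_iT}/\alpha_i+O(\eps e^{\delta T}+1)$. The point $\rho=0$ contributes $O(T)$. For the other points, $j$ integrations by parts bound the integral by $C_je^{nT/2}\eps^{1-j}|\rho|^{-j}$. Take $j=1$ for $|\rho|\le1/\eps$ and $j=n+2$ otherwise. These points then contribute $O(e^{nT/2}\eps^{-n})$ in total. Choosing $\eps=e^{(\beta-\delta)T}$, and applying the estimate at $T$ and at $T-\eps$, we obtain
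\[
\Psi(T)=\sum_i\frac{e^{\alpha_iT}}{\alpha_i}+O(e^{\beta T}).
\]

Let $\theta(T)=\sum_{l(\gamma)\le T}l(\gamma)$. Since $G_\gamma(1)\le2^n$, we have $\theta(T)=O(e^{\delta T})$. Since $G_\gamma(m)^{-1}=1+O(e^{-ml(\gamma)})$, it follows that
\[
\Psi(T)-\theta(T)=O\big(Te^{\delta T/2}+Te^{(\delta-1)T}\big).
\]
This is $O(e^{\beta T})$ because $\beta>\max(\frac\delta2,\delta-1)$. An integration by parts in $N(T)=\int_0^Tt^{-1}d\theta(t)$ gives Theorem \ref{count}.\qed

\end{document}
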